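# Energy from infinity: non-uniqueness and sharp pressure growth for steady Navier–Stokes flows with variable viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Mikhailov and Wendland proved that the steady Navier–Stokes system in $\mathbb R^3$ with a bounded elliptic viscosity tensor has a solution with finite Dirichlet integral, whose pressure grows at most like $|B|^{1/6}$ in $L^2(B)$. We strengthen this theorem and show that the exponent $1/6$ is optimal. Our main result is that uniqueness fails even for zero data: the Liouville theorem is false for a smooth uniformly elliptic viscosity tensor, and also for a measurable scalar viscosity bounded above and below. For constant viscosity we construct smooth forced solutions with finite Dirichlet integral that violate the energy inequality.

## 1. Introduction

Write $Eu=\frac12(\nabla u+\nabla u^\top)$. A tensor $A$ is *admissible* if it is a bounded measurable field of linear maps on symmetric matrices, with $A\xi:\xi\ge c_A^{-1}|\xi|^2$ for trace-free $\xi$. We study
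$$-\operatorname{div}(AEu)+\operatorname{div}(u\otimes u)+\nabla p=F,\qquad \operatorname{div}u=0\quad\text{in }\mathbb R^d. \tag{1}$$
Let $\dot H^1=\{u\in L^{2d/(d-2)}:\nabla u\in L^2\}$, normed by $\|\nabla u\|_2$, and let $\|F\|$ be the norm in its dual $\dot H^{-1}$. A *solution* is a distributional solution with $u\in\dot H^1$.

### Known results

For $d=3$, Kohr, Mikhailov and Wendland [KMW, Theorem 5.5] proved that for every $F\in\dot H^{-1}$ there is a solution with
$$\|\nabla u\|_2\le 2c_A\|F\|,\qquad \|p\|_{L^2(B)/\mathbb R}\le C\|F\|+C|B|^{1/6}\|F\|^2 \tag{2}$$
for all balls $B$. Their transmission problem is the case in which $F$ contains a surface force. They prove uniqueness only in bounded domains, for small data. Later work treats transversal interfaces in bounded domains [KMW2] and periodic flows [Mi].

For constant viscosity and $d=3$, whether $F=0$ forces $u=0$ is Leray's Liouville problem. It is known only under extra hypotheses, such as $u\in L^{9/2}$ [Ga, Theorem X.9.5]. Recent criteria of Wang–Yang [WY] and Llerena [Ll] are at the scale $|u|\sim|x|^{-2/3}$. Smooth homogeneous Euler flows at that scale carry no energy flux (Shvydkoy [Sh]). The unforced stationary solutions obtained by convex integration [CL, Zh] have infinite Dirichlet integral. I know of no earlier solution of (1) in $\mathbb R^3$, for any admissible $A$ and any $F\in\dot H^{-1}$, that fails the energy equality.

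### Results

**Theorem A.** Let $d\ge3$, let $A$ be admissible and let $F\in\dot H^{-1}$. Then (1) has a solution satisfying
$$\int AEu:Eu\le\langle F,u\rangle \tag{3}$$
and $p=p_1+p_2$, where $\|p_1\|_2\le C\|F\|$ and $\|p_2\|_{d/(d-2)}\le C\|F\|^2$.

If $d=3$, then (2) holds for all measurable sets $B$, and $\|p\|_{L^2(B)}=o(|B|^{1/6})$ as $|B|\to\infty$. If $d=4$, every solution satisfies (3) with equality.

Theorem A contains the theorem of [KMW] and uses standard tools. The substance of this paper is in the next two theorems.

**Theorem B.** Let $d=3$ and $\frac12<\alpha<\frac{17}{33}$. In each case below there is a solution of (1) with
$$|u(x)|\le C(1+|x|)^{-\alpha},\qquad \|p\|_{L^2(B_R)/\mathbb R}\asymp R^{3/2-2\alpha}\quad(R\to\infty). \tag{4}$$

1. $F=0$, $A$ is a suitable smooth self-adjoint admissible tensor, and $u\neq0$ is smooth and axisymmetric.
2. $F=0$, $A=\mu(x)\,\mathrm{Id}$ for a suitable measurable $\mu$ with $0<\inf\mu\le\sup\mu<\infty$, and $u\ne0$.
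3. $A$ is a suitable smooth admissible tensor, $F$ is a suitable force in $C_c^\infty$, and $u$ is smooth and satisfies (3) strictly.

By 1 and 2, the whole-space and transmission problems of [KMW] are not uniquely solvable even for zero data, and (2) is not an a priori estimate. By Theorem A this cannot happen for $d=4$.

Letting $\alpha\downarrow\frac12$ in 3 shows that the exponent $1/6$ cannot be lowered for solutions satisfying (3), even with smooth coefficients and compactly supported smooth forces.

**Theorem C.** For every $\kappa\in\mathbb R$ there are $f\in C^\infty\cap L^{6/5}\cap L^\infty(\mathbb R^3)$ and a smooth solution $u\in\dot H^1$ of the classical equations $-\Delta u+u\cdot\nabla u+\nabla p=f$, $\operatorname{div}u=0$, such that
$$\int f\cdot u-\int|\nabla u|^2=2\pi\kappa .$$

We do not settle the unforced constant-viscosity Liouville problem. The ellipticity ratios in Theorem B may be large.

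### Method

We build a discretely self-similar Euler flow from infinitely many swirling vortex rings (§4). We then find a divergence-free stress that does positive work on it (§5). A thin wake along the equatorial plane carries a fixed energy flux to or from infinity (§6). An inward flux sustains the flow near the origin (§7). Lamination makes the viscosity scalar (§8).

The ring construction follows the desingularization idea of Fraenkel, and uses the classical fact (Saffman) that swirl changes the speed of a ring. The wake uses von Mises variables. The duality argument is in the spirit of Sullivan's use of the Hahn–Banach theorem for foliations. Section 8 combines sequential laminates (Tartar, Milton–Cherkaev) with the Baire method as in [DS].

## 2. Proof of Theorem A

Choose countably many solenoidal test fields such that every solenoidal test field is a $C^1$ limit of them with uniformly bounded supports. For solenoidal test fields $v$ we have $\int v\otimes v:\nabla v=0$ and $2\|Ev\|_2^2=\|\nabla v\|_2^2$. Brouwer's theorem therefore gives Galerkin solutions $u_k$ with $\int AEu_k:Eu_k=\langle F,u_k\rangle$ and $\|\nabla u_k\|_2\le2c_A\|F\|$.

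A subsequence converges weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$. The limit $u$ satisfies (1) against solenoidal test fields, and satisfies (3) by lower semicontinuity.

Write $F=\operatorname{div}G$ with $\|G\|_2=\|F\|$. Using Riesz transforms, set
$$p_1=\Delta^{-1}\operatorname{div}\operatorname{div}(G+AEu),\qquad p_2=-\Delta^{-1}\operatorname{div}\operatorname{div}(u\otimes u).$$
The stated bounds follow from the Calderón–Zygmund and Sobolev inequalities. The field $\operatorname{div}(G+AEu-u\otimes u)-\nabla p$ is curl-free and divergence-free. It is a sum of derivatives of functions in $L^2+L^{d/(d-2)}$, so it vanishes.

For $d=3$, Hölder's inequality gives (2). Approximating $p_2$ in $L^3$ by $L^2$ functions gives the little-$o$ bound. For $d=4$, any solution has $u\otimes u\in L^2$, so by density we may test with $u$. ∎

## 3. Notation and two lemmas

From now on $d=3$ and $\alpha\in(\frac12,\frac{17}{33})$. We use cylindrical coordinates $(r,\vartheta,z)$.

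*Invariant* means invariant under all rotations that map the $z$-axis to itself. For an invariant vector field, $u_r$ is even in $z$ and $u_\vartheta,u_z$ are odd. For an invariant tensor, the $rz$ component is odd. No nonzero infinitesimal rigid motion is invariant, so compactly supported invariant fields are orthogonal to all rigid motions.

For a fixed $q>1$, chosen in §4, a field has *degree* $\lambda$ if $f(qx)=q^\lambda f(x)$. A *stress* is a symmetric matrix field, and $\sigma^0$ is its trace-free part. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$.

Put
$$\mathbf u[\psi,\Gamma]=r^{-1}(\psi_z e_r+\Gamma e_\vartheta-\psi_r e_z),\qquad \Delta^*=\partial_r^2-r^{-1}\partial_r+\partial_z^2 .$$
For $u=\mathbf u[\psi,\Gamma(\psi)]$, direct computation gives
$$\operatorname{curl}u\times u+\nabla H(\psi)=-r^{-2}\big(\Delta^*\psi+\Gamma\Gamma'(\psi)-r^2H'(\psi)\big)\nabla\psi. \tag{5}$$
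If the bracket vanishes, $u$ is a steady Euler flow with head $H(\psi)=p+\frac12|u|^2$.

We use two published results.

* **Bogovskii** [Ga, §III.3]. On a bounded Lipschitz domain, the divergence has a linear right inverse on mean-zero functions. It preserves $C_c^\infty$ and is bounded from $W_0^{m,4}$ to $W_0^{m+1,4}$ for $m\ge0$.
* **Moreau** [Mo]. A symmetric matrix distribution on an open set that annihilates all divergence-free $C_c^\infty$ stresses equals $E\varphi$ for some vector distribution $\varphi$.

**Lemma 1.** Let $K$ be a compact subset of a connected open set $O$. If a smooth field $f$ is supported in $K$ and orthogonal to rigid motions, then $f=\operatorname{div}\tau$ for a smooth stress $\tau$ with $\|\tau\|_\infty\le C\|f\|_4$, supported in a compact set $K'\subset O$. Here $C$ and $K'$ depend only on $K$ and $O$.

*Proof.* Work in a Lipschitz domain containing $K$ and compactly contained in $O$. Solve $\partial_jM_{ij}=f_i$. Since $f$ has zero torque, $\int(M_{ij}-M_{ji})=0$. So we can solve $\partial_kB_{ijk}=\frac12(M_{ij}-M_{ji})$ with $B_{ijk}=-B_{jik}$. Then
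$$\tau_{ij}=M_{ij}-\partial_k(B_{ijk}-B_{ikj}-B_{jki})$$
is symmetric and has divergence $f$. Finally $\|\tau\|_\infty\le C\|\tau\|_{W^{1,4}}\le C\|f\|_4$. ∎

If $O$ and $f$ are invariant, averaging makes $\tau$ invariant.

For an invariant open set $O$, let $O'\subset\{r>0\}$ be its meridian section. For an invariant field $u$ on $O$, define
$$J=\partial_ru_r\,\partial_zu_z-\partial_zu_r\,\partial_ru_z,\qquad Z(u)=\{(r,z)\in O':u_r=0,\ J\,\partial_ru_r=0\}.$$

**Lemma 2 (rigidity).** Let $u$ be smooth and invariant, with $Eu\ne0$ everywhere on $O$. Suppose that $Z(u)$ is null, and that $O'\setminus Z(u)$ is connected and contains a point where $z=0$ and $u_r\ne0$. Let $m$ be an invariant Radon measure on $O$ with $\int\tau:Eu\,dm=0$ for all divergence-free stresses $\tau\in C_c^\infty(O)$. Then $m$ is a constant multiple of Lebesgue measure.

*Proof.* Regard $m$ as a distribution. By Moreau's theorem and averaging, $m\,Eu=E\varphi$ with $\varphi$ invariant. The identity $\Delta\varphi=2\operatorname{div}E\varphi-\nabla\operatorname{tr}E\varphi$ shows that $\varphi\in L^1_{\rm loc}$.

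On $O'$, the $\vartheta\vartheta$ component gives $\varphi_r=mu_r$. Put $g=\varphi_z-mu_z$. The $rr$, $zz$ and $rz$ components give
$$u_r\partial_rm=0,\qquad \partial_zg=-u_z\partial_zm,\qquad \partial_rg=-u_r\partial_zm-u_z\partial_rm .$$
Eliminating $g$, we obtain
$$u_r\partial_z^2m+(\partial_zu_r-\partial_ru_z)\,\partial_zm+(\partial_zu_z)\,\partial_rm=0. \tag{6}$$
So where $u_r\ne0$, $m$ is locally a smooth function of $z$ alone, and $m'$ solves a homogeneous linear first-order ODE.

Near a point of $\{u_r=0\}\setminus Z(u)$, the zero set of $u_r$ is a graph over $z$. There $m$ consists of smooth functions $m_\pm(z)$ on the two sides and a measure $m_s$ on the graph. The equation $u_r\partial_rm=0$ gives $(\partial_ru_r)m_s=0$, so $m_s=0$. The singular part of (6) is then $(m_+-m_-)J\,\delta(u_r)$, so $m_+=m_-$.

Hence $\{m'=0\}$ is open and closed in $O'\setminus Z(u)$. It is nonempty because $m$ is even in $z$. Thus $m$ equals a constant $c$ on a connected open subset of $O$ of full measure. On that subset $\varphi-cu$ is a rigid motion, and so it is one almost everywhere in $O$. Therefore $(m-c)Eu=0$ on $O$, and $m=c$. ∎

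## 4. A self-similar Euler flow

We identify axisymmetric sets with their meridian sections.

**Proposition 3.** There are $q>1$ and a smooth invariant steady Euler flow $U=\mathbf u[\psi_0,\Gamma]$ of degree $-\alpha$ on $\mathbb R^3\setminus\{0\}$ with the following properties.

**(a)** There are disjoint closed discs $D\subset\{r>0\}$, the *cores*, generated from two discs by $x\mapsto q^{\pm1}x$ and $z\mapsto-z$. Outside them $U$ is curl-free, and its swirl and head vanish. In $D$, the swirl and head are $\Gamma_D(\psi_0)$ and $H_D(\psi_0)$, and the bracket in (5) vanishes. The functions $\Gamma_D,H_D$ are smooth, vanish near $\psi_0(\partial D)$, and correspond under the symmetries.

**(b)** $U_r>0$ on a cone $\mathcal C=\{|z|\le c_*r,\ r>0\}$ disjoint from the cores.

**(c)** The zeros of $EU$ lie outside the cores and are isolated in $\{r\ge0\}\setminus\{0\}$. Let $\mathcal N_\delta$ be the union of the closed meridian discs of radius $\delta|x_*|$ about these zeros $x_*$. For small $\delta$, the field $U$ satisfies the hypotheses of Lemma 2 on $O=\mathbb R^3\setminus(\{0\}\cup\mathcal N_\delta)$.

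**(d)** Some sphere $|x|=R_*$ misses the cores and the zeros of $EU$, and at its north pole $v_0=\psi_0/r^2$ satisfies $v_0>0$ and $\partial_zv_0>0$.

*Proof.* The Green function of $-r^{-1}\Delta^*$ in the meridian half-plane is
$$G(x,x')=\frac{r^2r'^2}{4\pi}\int_0^{2\pi}\frac{\sin^2\vartheta\,d\vartheta}{(r^2+r'^2-2rr'\cos\vartheta+(z-z')^2)^{3/2}} .$$
Its classical expression by elliptic integrals shows that near the diagonal
$$G=-G_1\log|x-x'|+G_2,\qquad G_1,G_2\text{ smooth},\qquad G_1(x,x)=\frac r{2\pi}. \tag{7}$$
Let $\beta=1-\alpha$, $q=e^T$ and $\bar x=(r,-z)$. The series
$$\mathcal G(x,x')=\sum_{k\in\mathbb Z}q^{\beta k}\big[G(x,q^kx')-G(x,q^k\bar x')\big]$$
converges geometrically, with all derivatives, away from its poles and the origin. As a function of $x$ it is odd in $z$ and has degree $2-\alpha$.

**Step 1: circular filaments.** Put $(s_1,s_2)=(0,s)$ and $(c_1,c_2)=(1,-c)$, where $0<s\le T/2$ and $0<c\le\frac12$. Define
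$$x_j=(r_j,z_j)=e^{s_j}(\rho,1),\qquad \gamma_j=c_je^{\beta s_j},\qquad \psi^{\rm f}=\sum_{j=1}^2\gamma_j\mathcal G(\cdot,x_j).$$
Let $z_{jk}=e^{s_j+kT}$. As $\rho\to0$,
$$\frac{\psi^{\rm f}}{\rho^2r^2}\longrightarrow\frac14\sum_{j,k}c_jz_{jk}^{3-\alpha}\big(|x-z_{jk}e_z|^{-3}-|x+z_{jk}e_z|^{-3}\big) \tag{8}$$
locally in $C^1$ away from the poles and the origin. The convergence also holds near a pole once its term is removed.

Let $\Phi_i(s,c)$ be the $z$-derivative of $\psi^{\rm f}-\gamma_iG(\cdot,x_i)$ at $x_i$. By (8), $\rho^{-4}\Phi_1$ and $\rho^{-4}\Phi_2$ tend to positive multiples of
$$Y(0)-cY(s)\qquad\text{and}\qquad Y(-s)-cY(0). \tag{9}$$
Here $Y(s)=\sum_k\mathsf k(s+kT)$, with
$$\mathsf k(t)=e^{\beta t}\Big[\operatorname{sgn}t\,\big(2\sinh\tfrac t2\big)^{-4}+\big(2\cosh\tfrac t2\big)^{-4}\Big],$$
and the first term is omitted at $t=0$.

The odd and even parts of the first term of $\mathsf k$ are both positive and decreasing on $t>0$. The even part is at most $\beta t^{-3}$, and is asymptotic to this at $0$. Pairing $s+kT$ with $s-(k+1)T$ shows that the odd part contributes a nonnegative amount to $Y(s)$. Consequently, as $T\to0$,
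$$Y(s)\ge(8+o(1))\beta T^{-3},\qquad 0<Y(0)\le2\beta T^{-3}\sum_{k\ge1}k^{-3}+O(T^{-1}).$$
So $Y(s)>2Y(0)$ on $(0,T/2]$ when $T$ is small.

On $z=0$, the $z$-derivative of the limit in (8) is
$$\tfrac32r^{-1-\alpha}\sum_{j,k}c_j\,h(s_j+kT-\log r),\qquad h(t)=e^{(4-\alpha)t}(1+e^{2t})^{-5/2}.$$
The Riemann sums $T\sum_kh(t+kT)$ tend to $\int h>0$ uniformly in $t$. Since $c\le\frac12$, this derivative is positive for small $T$. Fix $T$ with both properties.

We have $Y(-T/2)=Y(T/2)$, and $Y(-s)\to-\infty$ as $s\downarrow0$. Choose $s_0$ small and then $c_0$ small, and let $\mathcal S=[s_0,T/2]\times[c_0,\frac12]$. On $\mathcal S$:

* the first function in (9) is positive at $c=c_0$ and negative at $c=\frac12$;
* the second is negative at $s=s_0$ and positive at $s=T/2$.

The pole at $z=1$ in (8) is positive. So there is a compact interval $I\subset(e^{-T/2},1)$ of the axis on which the limit and its $z$-derivative are positive, uniformly on $\mathcal S$.

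Fix $\rho$ so small that all these strict inequalities hold for $\Phi_i$ and $\psi^{\rm f}/r^2$, and that spheres with radii in $I$ miss the filaments.

**Step 2: desingularization.** On $\mathbb R^2$, let $\zeta_0=C\exp(-1/(1-|y|^2))\mathbf 1_{|y|<1}$ have integral one. Let $\mathcal L$ be convolution with $-\frac1{2\pi}\log|y|$, and put $\phi_0=\mathcal L\zeta_0$.

The function $\phi_0$ is a smooth function of $|y|^2$ with negative derivative, and it vanishes at $|y|=1$. Hence $\zeta_0=f(\phi_0)$ for a smooth $f$ that vanishes on $(-\infty,0]$. Choose a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ above the value of $\phi_0$ at $|y|=\frac12$. Put $g=\chi\chi'$.

On the disc $D_j=\{x=x_j+\varepsilon y:|y|\le2\}$, set
$$\zeta_j(y)=\frac r{r_j}f(\phi_j)+\Big(a_j\frac{r_j^2-r^2}{2\varepsilon r}+b_jy_2\Big)g(\phi_j),$$
and define
$$\psi_0(x)=\sum_j\gamma_j\int\mathcal G(x,x_j+\varepsilon y)\zeta_j(y)\,dy .$$
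We seek $(\phi_j,a_j,b_j)\in C^3(\bar B_2)\times\mathbb R^2$ near $(\phi_0,0,0)$ such that
$$\phi_j(y)=\phi_0(0)+\frac{\psi_0(x_j+\varepsilon y)-\psi_0(x_j)}{\gamma_jr_j},\qquad\nabla\phi_j(0)=0. \tag{10}$$

For such $\phi_j$, the function $\zeta_j$ is supported in $|y|<\frac32$. By (7), the quotient in (10) equals $\mathcal L\zeta_j-\mathcal L\zeta_j(0)$ plus a linear operator in $(\zeta_1,\zeta_2)$ of norm $O(\varepsilon|\log\varepsilon|)$ on $C^3$. So the system and its derivative in the unknowns extend continuously to $\varepsilon=0$. There the system decouples and is solved by $(\phi_0,0,0)$.

The linearization at this solution is the identity plus a compact operator. An element of its kernel extends to $\mathbb R^2$ as a logarithmic potential plus a constant, and satisfies
$$-\Delta\dot\phi-f'(\phi_0)\dot\phi=(-\dot ay_1+\dot by_2)g(\phi_0),\qquad\dot\phi(0)=0,\quad\nabla\dot\phi(0)=0.$$
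Expand $\dot\phi$ in angular Fourier modes. The nonradial modes decay at infinity.

* The radial mode vanishes by ODE uniqueness.
* Testing with $\partial_i\phi_0$ gives $\dot a=\dot b=0$, because $\int y_i\,g(\phi_0)\partial_i\phi_0=-\frac12\int\chi(\phi_0)^2\neq0$ for each $i$. The first modes are then multiples of $\partial_i\phi_0$, and they vanish since $\nabla\dot\phi(0)=0$.
* For a mode of order $l\ge2$, let $h$ be its quotient by $P=-\phi_0'>0$, as a function of $\varrho=|y|$. Then $(\varrho P^2h')'=(l^2-1)P^2h/\varrho$, and $h\to0$ at $0$ and $\infty$. The maximum principle gives $h=0$.

The implicit function theorem now solves (10) for small $\varepsilon$. The solution is continuous in $(s,c)\in\mathcal S$ and tends uniformly to $(\phi_0,0,0)$ as $\varepsilon\to0$. It is smooth by elliptic regularity.

**Step 3: force balance.** On $D_j$ we have $\zeta:=-r^{-1}\Delta^*\psi_0=\gamma_j\varepsilon^{-2}\zeta_j$. Integration by parts gives
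$$\int_{D_j}\zeta\,\partial_z\psi_0\,dr\,dz=-\frac{\gamma_j^2r_jb_j}{2\varepsilon}\int\chi(\phi_j)^2dy,$$
$$\int_{D_j}\zeta\,\partial_r\psi_0\,dr\,dz=O(1)+\frac{\gamma_j^2r_ja_j}{4\varepsilon}\int\Big(1+\frac{r_j^2}{r^2}\Big)\chi(\phi_j)^2dy.$$

In the first integral, the self-interaction through $G$ cancels, since $\partial_zG(x,x')$ is antisymmetric in $(x,x')$. So this integral tends to $\gamma_j\Phi_j(s,c)$ uniformly on $\mathcal S$. By the Poincaré–Miranda theorem, for each small $\varepsilon$ there is $(s,c)\in\mathcal S$ with $b_1=b_2=0$.

By symmetrization and (7), the second integral equals
$$\frac12\iint_{D_j\times D_j}\zeta(x)\zeta(x')(\partial_r+\partial_{r'})G+O(1)=\frac{\gamma_j^2}{4\pi}|\log\varepsilon|\,(1+o(1)).$$
Hence $a_j>0$.

Regard $\phi_j$ as an affine function of $\psi_0$, and define
$$\Gamma_{D_j}=|\gamma_j|\Big(\frac{a_jr_j^3}{2\varepsilon^3}\Big)^{1/2}\chi(\phi_j).$$
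Then $\zeta=\Gamma_{D_j}\Gamma_{D_j}'/r-rH_{D_j}'$ for a smooth $H_{D_j}$ that vanishes where $\phi_j\le0$. Extending by the symmetries and using (5) proves (a).

Away from the filaments and the origin, $\psi_0/r^2\to\psi^{\rm f}/r^2$ locally in $C^1$. Step 1 and self-similarity therefore give (b), and the inequalities of (d) on $I$.

**Step 4: nondegeneracy.** In $D_j$, the swirl $\Gamma$ is a nonzero constant for $|y|\le\frac14$. There $(EU)_{r\vartheta}=-\Gamma/r^2\ne0$.

For $\frac14\le|y|\le2$, the meridional part of $\varepsilon^2\gamma_j^{-1}EU$ tends to the strain of the planar vortex $(\partial_2\phi_0,-\partial_1\phi_0)$. That strain is nonzero. Indeed, the angular velocity of the vortex is half the mean of $\zeta_0$ over $B_{|y|}$, which has negative radial derivative. So $EU\neq0$ on the cores.

Also, $\partial_2\phi_0$ vanishes only on $y_2=0$, and transversally. Thus $\{U_r=0\}$ meets each core in a single graph, which cuts the core into two parts.

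Let $\mathcal P$ be the open half-plane minus the closed discs concentric with the cores and of $\frac34$ their radius. On $\mathcal P$ the flow is curl-free and analytic, and $J=-|\nabla U_r|^2$ where $U_r=0$. Hence $Z(U)\cap\mathcal P=\{U_r=\partial_rU_r=0\}$.

We claim this analytic set is discrete. Otherwise it contains an analytic arc. The gradient of $U_r$ cannot vanish along the whole arc, by Cauchy uniqueness and (b). So a subarc is a horizontal segment, at some height $z_*$, and $\partial_z\psi_0=0$ on it. We show that then $U_r(r,z_*)=0$ for large $r$, contradicting (b).

If the line $z=z_*$ lies in $\mathcal P$, this follows by analyticity. Otherwise the line meets a removed disc, with centre $(r_0,z_0)$ and radius $\varrho$. For small $\varepsilon$ the set
$$\{r>0,\ |z-z_*|<3\varrho\}\setminus\bar B((r_0,z_*),2\varrho)$$
lies in $\mathcal P$, because the cores are at distinct heights. It is connected, it is symmetric about the line, and the segment continues analytically into it. By Cauchy uniqueness $\psi_0$ is even about $z_*$ there. This proves the claim.

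Zeros of $EU$ off the axis belong to $Z(U)$. On each half-axis, $(EU)_{zz}=-2\partial_zv_0$ is analytic and not identically zero. So the analytic set $\{EU=0\}$ in the meridian plane contains no arc, and is discrete. We can therefore choose $R_*\in I$ as in (d).

Finally, $Z(U)$ is null. For small $\delta$, the set $\mathcal P\setminus\mathcal N_\delta$ is connected, and remains so after removing a countable set. It meets both parts of every core. Hence $O'\setminus Z(U)$ is connected, which proves (c). ∎

Fix $\delta$ so small that (c) holds and that $\mathcal N_{2\delta}$ has disjoint components missing the cores, $\mathcal C$ and the sphere $|x|=R_*$.

## 5. A stress that does positive work

**Proposition 4.** There is a smooth invariant divergence-free stress $\sigma$ of degree $-1-\alpha$ on $\mathbb R^3\setminus\{0\}$ such that
$$\sigma=2EU\ \text{ on }\mathcal N_\delta,\qquad\sigma:EU\ge c|x|^{-2-2\alpha}\ \text{ on }O,\quad c>0.$$

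*Proof.* We have $\operatorname{div}EU=0$ on $\mathcal N_{2\delta}$. Cut off $2EU$ around a component of $\mathcal N_\delta$. The divergence of the result is supported in a connected shell and is orthogonal to rigid motions, so Lemma 1 removes it within that shell. Scaling and averaging give an invariant divergence-free stress $\tau_1$ of degree $-1-\alpha$ that equals $2EU$ on $\mathcal N_\delta$.

For a divergence-free stress $\tau\in C_c^\infty(O)$, let $\tau^\sharp(x)=\sum_kq^{(1+\alpha)k}\tau(q^kx)$. Let $\mathcal T$ be the span of $\tau_1$ and all the $\tau^\sharp$. For $\sigma\in\mathcal T$, the function $|x|^{2+2\alpha}\sigma:EU$ is continuous on the compact space $X=(\bar O\setminus\{0\})/q^{\mathbb Z}$.

Suppose none of these functions is strictly positive. By Hahn–Banach, some probability measure on $X$ annihilates them all, and we may take it invariant. Lift it to a measure $\tilde m$ preserved by $x\mapsto qx$, and put $m=|x|^{2+2\alpha}\tilde m$. Unfolding the sum defining $\tau^\sharp$ gives $\int\tau:EU\,dm=0$.

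By Lemma 2, $m$ is a multiple of Lebesgue measure on $O$. But $m(qB)=q^{2+2\alpha}m(B)$ and $2+2\alpha\ne3$, so this multiple is zero. Thus $m$ is carried by $\partial\mathcal N_\delta$. There $\tau_1:EU=2|EU|^2>0$, a contradiction.

So some $\sigma\in\mathcal T$ gives a strictly positive function. Evaluating on $\partial\mathcal N_\delta$ shows that its coefficient of $\tau_1$ is positive. Normalize this coefficient to one, and average. ∎

## 6. A wake with prescribed energy flux

**Proposition 5.** For every $\kappa\in\mathbb R$ there are, outside some ball, a smooth invariant solenoidal field $u$ and a smooth invariant stress $\Sigma$ with $\operatorname{div}\Sigma=u\cdot\nabla u$, such that:

1. $u=U+o(|x|^{-\alpha})$, $\nabla u\in L^2$, and $-\frac13\operatorname{tr}\Sigma=p_U+o(|x|^{-2\alpha})$, where $p_U$ is the pressure of $U$;
2. $\Sigma^0=2Eu$ on $\mathcal N_\delta$, and outside $\mathcal N_{\delta/2}$
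$$\Sigma^0:Eu\ge c\,(|\Sigma^0|^2+|Eu|^2)>0; \tag{11}$$
3. along $R=q^kR_*\to\infty$,
$$\mathcal F(R):=\int_{|x|=R}\big(\Sigma u-\tfrac12|u|^2u\big)\cdot\nu\longrightarrow-2\pi\kappa .$$

*Proof.* We write $\tilde O(h)$ for a quantity bounded by $C_\eta|x|^\eta h$ at infinity, for every $\eta>0$. Let $V(r)=U_r(r,0)\asymp r^{-\alpha}$. Let $\chi_0(z/r)$ be an even cutoff, equal to $1$ near $z=0$ and supported in $|z|\le c_*r/2$.

**Step 1: the outer correction.** On each core put $Q=(\Gamma_D\Gamma_D')'(\psi_0)-r^2H_D''(\psi_0)$, and put $Q=0$ elsewhere. Then $Q$ is smooth of degree $-2$. We solve
$$\Delta^*\psi_1+Q\psi_1=0\quad(z>0),\qquad\psi_1(r,0)=\frac{\kappa}{2V(r)^2}, \tag{12}$$
with $\nabla^j(\psi_1/r^2)=\tilde O(|x|^{2\alpha-2-j})$ for all $j$.

We have $\Delta^*(r^2v)=r^2\Delta_5v$, where $\Delta_5$ is the Laplacian on $\mathbb R^4\times\mathbb R$. Write $\psi_1/r^2=\chi_0\kappa/(2r^2V^2)+\tilde v$ and $\lambda_0=2\alpha-2$. We need $(\Delta_5+Q)\tilde v=|x|^{\lambda_0-2}h$ with zero boundary values. Here $h$ is smooth on the compact manifold $\mathcal M=(\mathbb R/T\mathbb Z)\times\bar S^4_+$, whose first coordinate is $\log|x|$.

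Define $L(\lambda):H^2\cap H_0^1(\mathcal M)\to L^2(\mathcal M)$ by
$$(\Delta_5+Q)(|x|^\lambda\varphi)=|x|^{\lambda-2}L(\lambda)\varphi .$$
This is an analytic Fredholm family. For $Q=0$ it has an orthogonal eigenbasis with eigenvalues
$$(\lambda+ik-l)(\lambda+ik+l+3),\qquad k\in\tfrac{2\pi}T\mathbb Z,\quad l=1,2,\dots$$
At $\lambda=N+\frac12$, $N\in\mathbb N$, these have modulus at least $N/2$. Since $|x|^2Q$ is bounded, $L(N+\frac12)$ is invertible for large $N$. By the analytic Fredholm theorem, $L(\lambda)^{-1}$ is meromorphic. Set
$$\tilde v=\frac1{2\pi i}\oint_{|\lambda-\lambda_0|=\eta}|x|^\lambda L(\lambda)^{-1}h\,\frac{d\lambda}{\lambda-\lambda_0}.$$
This function is real, depends only on $(r,z)$, is independent of small $\eta$, and solves the equation. Elliptic regularity on $\mathcal M$ gives the bounds.

Extend $\psi_1$ smoothly to $z\ge-c_*r$ with the same bounds, using an extension operator in the latitude variable. Put $\psi_1^*(r,z)=\psi_1(r,-z)$.

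**Step 2: the ansatz.** Define
$$t=\int_0^rs^2V(s)\,ds,\qquad n=rVz,\qquad \ell=\frac{\sqrt t}{rV}\asymp r^{(1+\alpha)/2},$$
$$\Theta(t,n)=\frac1{\sqrt{4\pi t}}\int_{-\infty}^ne^{-s^2/4t}ds,\qquad \mathcal E=e^{-z^2/8\ell^2}.$$
Then $\Theta_t=\Theta_{nn}$. Since $\Theta$ depends only on $z/\ell$,
$$|\partial_r^i\partial_z^j(\Theta-\mathbf 1_{z>0})|\,(1+|z|/\ell)^N\le C_{ijN}\,r^{-i}\ell^{-j}\mathcal E\qquad(z\neq0). \tag{13}$$
Put
$$\theta=\chi_0\Theta+(1-\chi_0)\mathbf 1_{z>0},\qquad\Psi=\theta\psi_1-(1-\theta)\psi_1^*,\qquad W=\frac{\kappa\Theta_n}V .$$
The function $\Psi$ is smooth and odd in $z$. Also
$$W=O(r^{3(\alpha-1)/2}\mathcal E),\qquad W_z=\kappa r\Theta_{nn}=O(r^{\alpha-2}\mathcal E).$$

Let $\psi=\psi_0+\Psi$. For large $|x|$, define $u$ and a head function $\mathcal H$ as follows.

* In a core $D$: $u=\mathbf u[\psi,\Gamma_D(\psi)]$ and $\mathcal H=H_D(\psi)$.
* Elsewhere: $u=\mathbf u[\psi,0]$ and $\mathcal H=\chi_0(VW+\frac12W^2)$.

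These definitions match smoothly, because $\Psi=o(|x|^{2-\alpha})$. Put $w=u-U$, and define the residual
$$\mathcal R=\operatorname{curl}u\times u+\nabla\mathcal H-\Delta w .$$

**Step 3: the residual.** Outside $\mathcal C$ we have $\nabla^jw=\tilde O(|x|^{2\alpha-2-j})$. Outside both $\mathcal C$ and the cores, $\mathcal R=0$.

In a core, $\Psi$ has size $\tilde O(|x|^{3\alpha-2})$ relative to the scale $|x|^{2-\alpha}$ of $\psi_0$. By (12), the bracket in (5) is quadratic in $\Psi$. Hence
$$\mathcal R=\tilde O\big(|x|^{-1-2\alpha}|x|^{6\alpha-4}+|x|^{2\alpha-4}\big)=\tilde O(|x|^{4\alpha-5})\quad\text{in the cores}. \tag{14}$$

In $\mathcal C$, the terms caused by $\chi_0\ne1$ are $O(r^{-N}\mathcal E)$ for every $N$, and we omit them. The function $b=\psi_1+\psi_1^*$ is even in $z$. So by (12),
$$b=\kappa V^{-2}+\tilde O(z^2r^{2\alpha-2}),\qquad b_z=\tilde O(|z|r^{2\alpha-2}).$$
We have $\operatorname{curl}u=\operatorname{curl}w=\omega e_\vartheta$, where
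$$r\omega=\Delta^*\Psi=b\,\Delta^*\theta+2\nabla\theta\cdot\nabla b+\theta\Delta^*\psi_1-(1-\theta)\Delta^*\psi_1^* .$$
The third term vanishes for $z\ge0$, and the fourth for $z\le0$. Therefore (13) gives
$$\omega=W_z+\omega',\qquad|\omega'|+\ell|\nabla\omega'|=\tilde O(r^{2\alpha-3}\mathcal E).$$
Differentiating $\Psi=\theta b-\psi_1^*$ in the same way gives
$$w=We_r+\tilde O(r^{2\alpha-2}),\qquad\nabla w=W_z\,e_r\otimes e_z+\tilde O(r^{(3\alpha-5)/2}). \tag{15}$$
By parity and incompressibility,
$$U_r=V+O(z^2r^{-2-\alpha}),\qquad U_z=-z(rV)'/r+O(|z|^3r^{-3-\alpha}).$$

Substituting these expansions, we find
$$\begin{aligned}\mathcal R_r&=\omega u_z+\partial_r\mathcal H-\partial_z\omega\\&=-\frac{z(rV)'}rW_z+\partial_r(VW)-W_{zz}+\tilde O(r^{3\alpha-4}\mathcal E),\\ \mathcal R_z&=-\omega u_r+\partial_z\mathcal H+r^{-1}\partial_r(r\omega)\\&=-W_z(V+W)+\partial_z\big(VW+\tfrac12W^2\big)+\tilde O(r^{3\alpha-4}\mathcal E).\end{aligned}$$
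The explicit terms in $\mathcal R_z$ cancel. Those in $\mathcal R_r$ sum to $\kappa r^2V(\Theta_{nt}-\Theta_{nnn})=0$. Thus
$$\mathcal R=\tilde O(r^{3\alpha-4}\mathcal E)\quad\text{in }\mathcal C. \tag{16}$$

**Step 4: the stress.** Split $\mathcal R$ by a radial partition of unity adapted to the scales $R=q^k$. Each piece is invariant. After rescaling, each is supported in one fixed compact subset of $O$. Apply Lemma 1 to each piece and sum; the supports have bounded overlap.

This gives an invariant stress $\tau_*$ that vanishes on $\mathcal N_\delta$ and satisfies $\operatorname{div}\tau_*=\mathcal R$ for large $|x|$. The mean of $\mathcal E^4$ over $\mathcal C\cap\{|x|\asymp R\}$ is $O(R^{-(1-\alpha)/2})$. So (14) and (16) give
$$\tau_*=\tilde O\big(|x|^{4\alpha-4}+|x|^{3\alpha-3-(1-\alpha)/8}\big)=o(|x|^{-1-\alpha}).$$
This is where $\alpha<17/33$ is used. Define
$$\Sigma=\sigma+2Ew+\tau_*-\big(\mathcal H-\tfrac12|u|^2\big)I .$$
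Then $\operatorname{div}\Sigma=\operatorname{curl}u\times u+\frac12\nabla|u|^2=u\cdot\nabla u$.

Assertion 1 follows from the estimates above. In particular, $\nabla U$ is square integrable at infinity because $\alpha>\frac12$. The same holds for $W_z$ in $\mathcal C$, because $\int^\infty r^{2\alpha-4}\ell\,r\,dr<\infty$ for $\alpha<\frac35$.

On $\mathcal N_\delta$ we have $\Sigma^0=2Eu$, and this is nonzero outside $\mathcal N_{\delta/2}$ for large $|x|$. On $O$, (15) gives
$$Eu=EU+W_z\,e_r\odot e_z+o(|x|^{-1-\alpha}),\qquad\Sigma^0=\sigma^0+2W_z\,e_r\odot e_z+o(|x|^{-1-\alpha}),$$
where the $W_z$ terms are present only in $\mathcal C$. The components $\sigma_{rz}$ and $(EU)_{rz}$ are odd in $z$. So their products with $W_z$ are $O(r^{\alpha-2}\,\ell\,r^{-2-\alpha})=o(r^{-2-2\alpha})$. Proposition 4 now gives
$$\Sigma^0:Eu\ge c\,\big(|x|^{-2-2\alpha}+\mathbf 1_{\mathcal C}W_z^2\big),$$
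which proves assertion 2.

For assertion 3, first note that
$$\int_{|x|=R}(|\sigma|+|\tau_*|+|\nabla U|+|\nabla w|)\,|u|=O\big(R^{1-2\alpha}+R^{(\alpha-1)/2}\big)\to0. \tag{17}$$
The spheres $R=q^kR_*$ miss the cores, and their area element is $2\pi R\,dz$. Substituting $z=\ell(R)\xi$ and using dominated convergence,
$$\int_{|x|=R}\mathcal H\,u\cdot\nu\longrightarrow2\pi\kappa\int_{\mathbb R}\Theta_n\,dn=2\pi\kappa. \tag{18}$$
Since $\Sigma u-\frac12|u|^2u=(\sigma+2Ew+\tau_*)u-\mathcal Hu$, assertion 3 follows. ∎

## 7. Proofs of Theorems C, B(3) and B(1)

Near a large sphere of radius $R=q^kR_*$, we have $u=\mathbf u[r^2v,0]$, where $v$ is smooth in $(r^2,z)$ and odd in $z$. Any extension of $v$ to $B_R$ with these two properties extends $u$ as a smooth invariant solenoidal field.

### Theorem C

Extend $u$ and $p=\mathcal H-\frac12|u|^2$ smoothly to $\mathbb R^3$, and define $f=-\Delta u+u\cdot\nabla u+\nabla p$. For large $|x|$ we have $f=\mathcal R-\Delta U$.

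Thus $f$ is $O(|x|^{-2-\alpha})$ in the cores, $\tilde O(r^{3\alpha-4}\mathcal E)$ in $\mathcal C$, and zero elsewhere near infinity. It lies in $L^{6/5}\cap L^\infty$, because $\frac12<\alpha<\frac{23}{41}$. Multiply the equation by $u$, integrate over $B_R$, and use (17) and (18). ∎

### From stress to viscosity

Where (11) holds, put $S=\Sigma^0$ and $E=Eu$, and define
$$A_1\xi=\xi-\frac{E:\xi}{|E|^2}E+\frac{S:\xi}{S:E}S .$$
This tensor is smooth, self-adjoint and positive definite, and $A_1E=S$. It depends only on $(E,S)/|(E,S)|$. By (11) that vector ranges over a compact subset of $\{S:E>0\}$, so $A_1$ is uniformly bounded and uniformly elliptic.

Take a cutoff $0\le\eta\le1$, supported in $\mathcal N_\delta$ and equal to $1$ near $\mathcal N_{\delta/2}$. Set
$$A=2\eta\,\mathrm{Id}+(1-\eta)A_1,\qquad p=-\tfrac13\operatorname{tr}\Sigma. \tag{19}$$
Then $AEu=\Sigma^0$, so (1) holds with $F=0$ outside a ball.

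The Euler pressure $p_U$ has degree $-2\alpha$ and equals $-V^2/2$ on $z=0$. In particular it is not constant. Hence Proposition 5(1) gives (4) for any smooth extension of $(u,p)$.

### Theorem B(3)

Take $\kappa=1$. Extend $u$, $p$ and $A$ smoothly, keeping $A$ admissible, and define $F$ by (1). Then $F\in C_c^\infty$, and
$$\langle F,u\rangle=\int AEu:Eu-\lim\mathcal F(R)=\int AEu:Eu+2\pi .\qquad∎$$

### Theorem B(1)

Take $\kappa=-1$. Fix $R=q^kR_*$ so large that:

* $\mathcal F(R)>0$;
* $v>0$ and $v_z>0$ at the north pole of $\partial B_R$;
* $v_z>0$ on its equator.

This is possible by Propositions 3(b), 3(d) and 5, and the bounds after (12). It suffices to extend $(u,\Sigma)$ to $B_R$ with $\operatorname{div}\Sigma=u\cdot\nabla u$ and $\Sigma:Eu>0$ on $\bar B_R$. Formula (19), with $\eta=0$ in $B_R$, then finishes the proof.

*Extending the velocity.* The boundary inequalities allow an odd extension of $v$ with $v_z>0$ on the axial diameter and on the equatorial disc. To obtain it, first prescribe an odd increasing function along the axis. Then add a large multiple of $z$ times a nonnegative even cutoff supported off the axis. Now $Eu\ne0$ on the diameter and the disc, and $u_r>0$ on the disc for $r>0$.

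Next perturb $v$ by $\eta_1(x)\,z\,P(r^2,z^2)$. Here $\eta_1$ is smooth, radial and positive exactly in $B_R$, and $P$ is a small polynomial of degree at most two. The preceding properties persist.

At points of $B_R$ with $rz\ne0$, these perturbations generate all 2-jets of $v$. So
$$(j_0,j_1,j_2,j_3)=(u_r,\partial_ru_r,\partial_zu_r,\partial_ru_z)=(rv_z,\ v_z+rv_{rz},\ rv_{zz},\ -3v_r-rv_{rr})$$
is a submersion in the coefficients of $P$.

The condition $Eu=0$ implies $j_0=j_1=j_2+j_3=0$, which has codimension three. The set $Z(u)$ is the preimage of the two codimension-two manifolds
$$\{j_0=j_1=0\},\qquad\{j_0=0,\ j_1\ne0,\ j_1^2+j_2j_3=0\}.$$
By parametric transversality in the two variables $(r,z)$, for almost every small $P$ the strain $Eu$ has no zeros in $B_R$ and $Z(u)$ is countable. Lemma 2 therefore applies on $B_R$.

*Extending the stress.* The stress $M=\Sigma-u\otimes u$ given by Proposition 5 is divergence-free. By a cutoff and Lemma 1, extend it from $\{|x|\ge R\}$ to a smooth invariant divergence-free stress on $\mathbb R^3$. Redefine $\Sigma=M+u\otimes u$ with the extended $u$. Then $\operatorname{div}\Sigma=u\cdot\nabla u$ everywhere, and
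$$\int_{B_R}\Sigma:Eu=\mathcal F(R)>0,\qquad\Sigma:Eu>0\ \text{ on }\partial B_R. \tag{20}$$

We claim that $(\Sigma+\tau):Eu>0$ on $\bar B_R$ for some divergence-free stress $\tau\in C_c^\infty(B_R)$. Otherwise Hahn–Banach gives a probability measure $m$ on $\bar B_R$, which we may take invariant, with
$$\int\tau:Eu\,dm=0\ \text{ for all such }\tau,\qquad\int\Sigma:Eu\,dm\le0 .$$
By Lemma 2, $m$ is a nonnegative multiple of Lebesgue measure plus a nonnegative measure on $\partial B_R$. This contradicts (20).

Replacing $\Sigma$ by $\Sigma+\tau$ completes the proof. The resulting solution has $\int AEu:Eu=2\pi$. ∎

## 8. Scalar viscosity: proof of Theorem B(2)

Let $\mathbb S$ be the space of trace-free symmetric $3\times3$ matrices. For a unit vector $\xi$, let $\Pi_\xi$ be the orthogonal projection of $\mathbb S$ onto $\mathcal V_\xi=\{a\odot\xi:a\perp\xi\}$. Then $\Pi_\xi S=0$ exactly when $\xi$ is an eigenvector of $S$. Define
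$$\Lambda=\{(\bar E,\bar S):\ \bar E\in\mathcal V_\xi,\ \Pi_\xi\bar S=0\text{ for some }\xi\},$$
$$K_L=\{(E,\mu E):\ L^{-1}<\mu<L,\ 0<|E|<L\}.$$
Let $\mathcal U_L$ be the lamination hull of $K_L$, obtained by repeatedly adding the segment between two points whose difference lies in $\Lambda$. It is bounded. Its fibres over $E$ are convex, since $\{0\}\times\mathbb S\subset\Lambda$.

**Lemma 6.** Each $\mathcal U_L$ is open, and $\mathcal U=\bigcup_L\mathcal U_L$ contains $\{(E,S):S:E>0\}$.

*Proof.* **Openness.** The hull of an open set is open, so it suffices to show that $K_L\subset\operatorname{int}\mathcal U_L$. Let $(E,\mu E)\in K_L$. For small $t$, consider the two points of $K_L$ with strains $E\mp t\Pi_\xi E$ and viscosities $\mu(1\pm t)$. Their difference lies in $\Lambda$, and their midpoint is $(E,\mu E-\mu t^2\Pi_\xi E)$. Also $(E,\mu E+tE)\in K_L$.

We claim that $E$ and the vectors $-\Pi_\xi E$ positively span $\mathbb S$. Otherwise some $B\ne0$ satisfies $B:E\le0\le B:\Pi_\xi E$ for all $\xi$. The average of $\Pi_\xi$ over the sphere is $\frac25\mathrm{Id}$, so $B:\Pi_\xi E=0$ for all $\xi$. This is the polynomial identity
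$$|\xi|^2\,B\xi\cdot E\xi=(\xi\cdot B\xi)(\xi\cdot E\xi).$$
It is impossible, because $|\xi|^2$ is irreducible and $B,E$ are nonzero and trace-free.

So finitely many of these vectors have $0$ in the interior of their convex hull. This persists for nearby $E$, and convexity of the fibres gives openness.

**The inclusion.** Call a positive definite self-adjoint tensor $A$ on $\mathbb S$ *attainable* if $(E,AE)\in\mathcal U$ for all $E\ne0$. Define the laminate $A*_\xi B$ by
$$E:(A*_\xi B)E=\min_{b\in\mathcal V_\xi}\tfrac12\big[(E+b):A(E+b)+(E-b):B(E-b)\big].$$
At the minimizer, $\Pi_\xi(A(E+b)-B(E-b))=0$, and $(A*_\xi B)E$ is the mean of the two stresses. This relation and positive definiteness also show that $E\pm b\ne0$ when $E\neq0$. So laminates of attainable tensors are attainable.

Given a unit vector $e$, choose $\xi,\xi'\perp e$ that are neither parallel nor orthogonal. Then $(\mathcal V_\xi+\mathcal V_{\xi'})^\perp$ is spanned by $N_e=e\otimes e-\frac13I$. As $\epsilon\downarrow0$, the quadratic form of the attainable tensor $(\mathrm{Id}*_\xi\epsilon\,\mathrm{Id})*_{\xi'}\epsilon\,\mathrm{Id}$ decreases to
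$$\tfrac14\operatorname{dist}(E,\mathcal V_\xi+\mathcal V_{\xi'})^2=\frac{(E:N_e)^2}{4|N_e|^2}.$$
The fibre of $\mathcal U$ over $E\ne0$ is a convex cone, and its closure therefore contains $(e\cdot Ee)N_e$ for every $e$.

If $B$ is in the dual cone, then $(e\cdot Be)(e\cdot Ee)\ge0$ for all $e$. The form $E$ is indefinite, so the form $B$ vanishes on its zero set. That set is a nondegenerate cone or a pair of distinct planes. Hence $B=tE$ with $t\ge0$. So the closure of the fibre contains $\{S:S:E\ge0\}$, and by convexity the fibre contains the open half-space. ∎

Now take $u$, $\Sigma$ and $M=\Sigma-u\otimes u$ from the completed proof of B(1). For a solenoidal field $v$ and a divergence-free stress $N$, define
$$\mathbf z(v,N)=\Big(E(u+v),\ \big(M+N+(u+v)\otimes(u+v)\big)^0\Big),\qquad\mathbf z_0=\mathbf z(0,0)\in L^2 .$$
Inequality (11) holds uniformly on the open set $\Omega=\mathbb R^3\setminus(\mathcal N_{\delta/2}\setminus B_R)$. Off $\Omega$ we already have $\Sigma^0=2Eu$.

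By Lemma 6 and compactness, there is $L>2$ such that $\mathbf z_0/|\mathbf z_0|$ stays in a compact subset of $\mathcal U_L$ on $\Omega$. Cover $\Omega$, up to a null set, by disjoint open cubes $Q$ with constants $\lambda_Q>0$ such that
$$\mathbf z_0(\bar Q)\subset\lambda_Q\mathcal U_L,\qquad\lambda_Q\le2|\mathbf z_0|\ \text{ on }Q.$$

Fix a cube $Q$. Let $X_0$ be the set of divergence-free pairs $(v,N)\in C_c^\infty(Q)$ with $\mathbf z(v,N)\in\lambda_Q\mathcal U_L$ on $\bar Q$. It contains $(0,0)$. It is bounded in $W_0^{1,4}\times L^2$, by Korn's inequality and the bound $\|N\|_2\le C\|N^0\|_2$, which follows from $\hat N(\xi)\xi=0$.

Let $X$ be the weak closure of $X_0$. This is a compact metrizable space, in which convergence implies uniform convergence of $v$.

**Claim.** For every $\epsilon>0$, the pairs in $X_0$ with $\int_Q\operatorname{dist}(\mathbf z,\lambda_QK_L)<\epsilon$ are dense in $X$.

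Let $(a\odot\xi,\bar S)\in\Lambda$, with $a\perp\xi$ and $\Pi_\xi\bar S=0$. Put $\bar N=\bar S-(\xi\cdot\bar S\xi)I$, so that $\bar N\xi=0$ and $\bar N^0=\bar S$. For a smooth periodic function $h$,
$$a\,h''(k\xi\cdot x)=k^{-1}\operatorname{curl}\big((a\times\xi)h'(k\xi\cdot x)\big),\qquad\bar Nh''(k\xi\cdot x)=k^{-2}\operatorname{inc}\big(B\,h(k\xi\cdot x)\big).$$
Here $(\operatorname{inc}B)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\partial_k\partial_mB_{ln}$ and $B=[\xi]_\times^\top\bar N[\xi]_\times$, where $[\xi]_\times$ is the matrix of $y\mapsto\xi\times y$.

Insert a cutoff $\eta$ inside the two potentials. The resulting perturbations are divergence-free and compactly supported, and they tend weakly to zero as $k\to\infty$. They change $\mathbf z$ by $\eta h''\,(a\odot\xi,\bar S)$ plus an error that tends to zero uniformly. Taking $h''$ close to a two-valued function splits a state along any $\Lambda$-segment into its two endpoints, except on a set of arbitrarily small measure.

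For a pair in $X_0$, each value $\mathbf z(x_0)$ is reduced to points of $\lambda_QK_L$ by finitely many such splittings. The segments involved lie compactly in the open set $\lambda_Q\mathcal U_L$. So the splittings can be performed successively on any small enough cube near $x_0$ without leaving $X_0$. Subdividing $\bar Q$ into finitely many such cubes proves the claim.

The map $\mathbf z:X\to L^2(Q)$ is the pointwise limit of its mollifications, which are continuous on $X$. By Baire's theorem its points of continuity are dense. At such a point, the claim gives $\mathbf z\in\lambda_Q\overline{K_L}$ almost everywhere.

Choose such a point $(v_Q,N_Q)$ in each cube, with $\|v_Q\|_\infty$ so small that
$$|v_Q|\le e^{-|x|},\qquad\|\nabla v_Q\|_2^2+\|N_Q\|_2^2\le C\lambda_Q^2|Q| .$$
Since $\sum_Q\lambda_Q^2|Q|\le4\|\mathbf z_0\|_2^2$, the sums $v=\sum v_Q$ and $N=\sum N_Q$ converge in $\dot H^1$ and $L^2$ respectively.

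Put $u'=u+v$ and $\Sigma'=M+N+u'\otimes u'$. Then $\operatorname{div}\Sigma'=\operatorname{div}(u'\otimes u')$. Moreover $(\Sigma')^0=\mu\,Eu'$ almost everywhere, for a measurable $\mu$ with $L^{-1}\le\mu\le L$.

Thus $u'$ and $p'=-\frac13\operatorname{tr}\Sigma'$ solve (1) with $A=\mu\,\mathrm{Id}$ and $F=0$. Since $|u'-u|\le e^{-|x|}$ and $p'-p\in L^2$, we have $u'\ne0$, and (4) holds. ∎
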